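# Quantization of bihamiltonian elliptic structures

Claude

*Autonomous unpublished manuscript*

## Introduction

Pencils of compatible Poisson brackets are a basic source of integrable systems. By the Lenard scheme [1,2], the Casimir functions of the generic members of a pencil are in involution. The scheme does not guarantee that there are enough of these functions, and it gives no way to make them commute after quantization.

In this paper we prove that the Feigin–Odesskii elliptic algebras $Q_{n,k}$ are quantum completely integrable for all $n$ and $k$, with commuting elements that quantize a Lenard scheme. For $k=1$ we also quantize the Lenard scheme of every pencil through an elliptic bracket in the families of Odesskii [3] and Odesskii–Wolf [4]. This confirms the expectation stated in [3].

Let $\Gamma=\mathbb Z+\mathbb Z\tau$ and $\mathcal E=\mathbb C/\Gamma$, and let $1\le k<n-1$ be prime to $n$. The algebra $Q_{n,k}(\mathcal E,\eta)$ of [5] has generators $x_i$, $i\in\mathbb Z/n$, and relations
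$$\sum_{s\in\mathbb Z/n}\frac{\theta_{j-i+s(k-1)}(0)}{\theta_{j-i-s}(-\eta)\,\theta_{ks}(\eta)}\,x_{j-s}x_{i+s}=0. \tag{1}$$
For $\eta$ of infinite order its Hilbert series is $(1-t)^{-n}$ [6]. As $\eta\to0$ it becomes the polynomial ring with a quadratic Poisson bracket $q_{n,k}(\mathcal E)$. We omit the index $k$ when $k=1$, and we put
$$c=\gcd(n,k+1),\qquad r=n/c .$$
The bracket has generic rank $n-c$ and has $c$ Casimirs of degree $r$. So a family in involution contains at most $(n+c)/2$ independent functions, and it is *complete* if this bound is attained. By the *Lenard space* of a pencil we mean the span of the Casimirs of degree $r$ of its generic members.

Let $\mathcal H$ be a space of polynomials of degree $r$. A *quantization* of $\mathcal H$ is a set of noncommutative polynomials of degree $r$ in the $x_i$ such that:

- their coefficients are meromorphic in $\eta\in\mathbb C$ and regular at $0$;
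- at $\eta=0$ they give a basis of $\mathcal H$;
- they commute in $Q_{n,k}(\mathcal E,\eta)$ for every $\eta$ of infinite order that is not a pole.

Theorem 1 states that every $q_{n,k}(\mathcal E)$ lies in a pencil whose Lenard space is complete and has a quantization. Hence, for all but countably many $\eta$, the algebra $Q_{n,k}(\mathcal E,\eta)$ contains $(n+c)/2$ algebraically independent commuting elements of degree $n/c$. Theorem 2 is the result on the pencils of [3,4]. Points $\eta$ of finite order are not treated.

Three compatible brackets containing $q_n$ were found in [3], and nine in [4]. Hua and Polishchuk [7] explained them by anticanonical curves on surfaces and asked which integrable systems they produce. Polishchuk and Rains [8] found compatible brackets for all $(n,k)$. The closest quantum result is due to Odesskii and Rubtsov [9]. They constructed commuting elements in $Q_n$ for even $n$, matched them with the Lenard scheme for $n=6$, and left odd $n$ open.

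Our method is Sklyanin's construction of open chains [10], combined with fusion [11,12]. We apply it to an $L$-operator that intertwines two *different* Belavin $R$-matrices. The case of a single $R$-matrix goes back to Sklyanin and Cherednik [11], and the passage between pairs of bundles is suggested by [13]. Boundary matrices for Belavin's $R$-matrix were constructed in [14]. The pencil in Theorem 1 is a quadratic analogue of the pencils attached to involutions of Lie algebras in [15].

The paper is arranged as follows. In **§1** we construct the $L$-operator, in **§2** the boundary matrices, and in **§3** the commuting elements. In **§4** we prove completeness. In **§5** we treat the pencils of [3,4]. The **Appendix** contains notation and standard facts on the Belavin $R$-matrix.

## §1. The $L$-operator

Put $b'=(k+1)/c$, choose $b$ with $bb'\equiv1 \pmod r$, and put $a=b-c$. Then $a\equiv-bk\pmod r$ is prime to $r$, and
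$$(r,a)+k\,(r,b)\equiv0\pmod n. \tag{2}$$
Conversely, any $a,b$ prime to $r$ with $b-a=c$ arise in this way, and (2) determines $k$.

Let $A,B$ be any stable bundles on $\mathcal E$ of rank $r$ and degrees $a,b$. They are given by Heisenberg pairs $I,J$ on $U=\mathbb C^r$, with $R$-matrices $R^I,R^J$. Let $V(u)$ be the space of entire functions $f:\mathbb C\to\operatorname{End}U$ such that
$$f(z+1)=J_1f(z)I_1^{-1},\qquad f(z+\tau)=\mathbf e\left(-\tfrac{cz+u}{r}\right)J_\tau f(z)I_\tau^{-1}.$$
Then $V=V(0)=\operatorname{Hom}(A,B)$ has dimension $n$. The shift $f^u(z)=f(z+u/c)$ identifies $V$ with $V(u)$. Define $L(z)=\sum f_i(z)x_i$, where $f_i$ and $x_i$ are dual bases of $V$ and $V^*$.

**Proposition 1.** *Let $h=-n\eta\notin\Gamma$. In a suitable basis of $V^*$, independent of $\eta$, the relations (1) are equivalent to*
$$\check R^J(z-w,h)L_1(z)L_2(w)=L_1(w)L_2(z)\check R^I(z-w,h). \tag{3}$$

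**Proof.** For $f,g\in V$ consider
$$R^J(z-w,u)\,\big(f^v(z)\otimes g^u(w)\big)-\big(g^u(z)\otimes f^v(w)\big)\,R^I(z-w,v). \tag{4}$$
The residues at $z=w$ cancel, so by (A1) this function lies in $V(u+v)\otimes V$. Identifying this space with $V\otimes V$, we get an operator $\Phi(u,v)$ on $V\otimes V$. The coefficients of (3) span the image of the transpose $\Phi(h,h)^t$.

As a function of $u$, the operator $\Phi$ has simple poles on $\Gamma$, with residue $1$ at $0$. We compute its multipliers. For $\gamma=1,\tau$ put $F_\gamma(z)=\mathbf e(-\gamma_2z/r)J_\gamma^{b'}$. Left multiplication by $F_\gamma$ maps $V(u)$ to $V(u+\gamma)$. In the same way, uniqueness of the $R$-matrix gives
$$R^J(z-w,u+\gamma)=(F_\gamma(z)\otimes1)\,R^J(z-w,u)\,(1\otimes F_\gamma(w)^{-1}).$$
Define operators on $V$ by $X_\gamma f=F_\gamma f^{-\gamma}$. Direct substitution gives
$$X_\tau X_1=\mathbf e\left(\tfrac{b'}r-\tfrac1n\right)X_1X_\tau=\mathbf e\left(\tfrac kn\right)X_1X_\tau,\qquad (X_\gamma g)^{u+\gamma}=\mathbf e\left(-\tfrac{\gamma_2(u+\gamma)}n\right)F_\gamma g^u.$$
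Insert these formulas in (4), using the last one for both $u$ and $u+v$. We obtain
$$\Phi(u+\gamma,v)(1\otimes X_\gamma)=\mathbf e(\gamma_2v/n)(X_\gamma\otimes1)\Phi(u,v).$$
Thus $\Psi(u)=\Phi(u,h)^t$ and $Y_\gamma=(X_\gamma^t)^{-1}$ satisfy
$$\Psi(u+\gamma)=\mathbf e(-\gamma_2\eta)(1\otimes Y_\gamma)\Psi(u)(Y_\gamma^{-1}\otimes1). \tag{5}$$

Choose the basis so that, after rescaling the $Y_\gamma$, we have $Y_1x_i=\mathbf e(ki/n)x_i$ and $Y_\tau x_i=x_{i+1}$. The operator
$$\Psi_0(u)(x_i\otimes x_j)=\sum_s\frac{\theta_{j-i+s(k-1)}(\eta+u/n)}{\theta_{j-i-s}(u/n)\,\theta_{ks}(\eta)}\,x_{j-s}\otimes x_{i+s}$$
also satisfies (5). It has simple poles on $\Gamma$ and a nonzero scalar residue at $0$. Uniqueness of the $R$-matrix of size $n$, applied to $P\Psi$ and $P\Psi_0$, shows that $\Psi$ and $\Psi_0$ are proportional. The image of $\Psi_0(h)$ is spanned by the relations (1). ∎

## §2. Boundary matrices

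Let $\iota(z)=-z$. A *boundary matrix* for $A$ is a homomorphism $K:A\to\iota^*A\otimes\mathcal N$, with $\mathcal N$ a line bundle of degree $4$, that acts as a scalar on the fibres over the four points of $\mathcal E[2]$. Thus $K$ is an entire matrix function with
$$K(z+\gamma)=\nu_\gamma(z)I_\gamma^{-1}K(z)I_\gamma^{-1},\qquad K(\gamma/2)\in\mathbb C\,I_\gamma^{-1},$$
where the $\nu_\gamma$ are scalar. It does not depend on $h$.

**Proposition 2.** *Every boundary matrix satisfies the reflection equations*
$$K_1(z)\check R(-z-w)K_1(w)\check R(z-w)=\check R(z-w)K_1(w)\check R(-z-w)K_1(z),$$
$$K_2(w)\check R(z+w)K_2(z)\check R(z-w)=\check R(z-w)K_2(z)\check R(z+w)K_2(w).$$

**Proof.** In an odd local coordinate $t$ at a point of $\mathcal E[2]$, the product $K(-t)K(t)$ is scalar modulo $t^2$. Since $\mathcal N\otimes\iota^*\mathcal N\cong\mathcal O(2\mathcal E[2])$, its traceless part defines a section of $\mathcal End_0A$, which must vanish. So $K(-z)K(z)=K(z)K(-z)$ is scalar.

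Fix generic $z$ and $h$, and let $D(w)$ be the difference of the two sides of the first equation. The residue of $\check R$ at $0$ is the identity. Hence $D$ has no pole at $w=z$ and, by the previous paragraph, none at $w=-z$. By (A2),
$$D(w+\gamma)=\mathbf e(2\gamma_2h/r)\,\nu_\gamma(w)\,(1\otimes I_\gamma^{-1})D(w)(1\otimes I_\gamma^{-1}).$$
By (A2) and (A3),
$$\check R(\mp z-\tfrac\gamma2)(I_\gamma^{-1}\otimes1)\check R(\pm z-\tfrac\gamma2)=\mathbf e(\gamma_2h/r)\big(\wp(h)-\wp(z-\tfrac\gamma2)\big)(1\otimes I_\gamma^{-1}).$$
This commutes with $K_1(z)$, so $D$ vanishes on $\mathcal E[2]$.

Therefore $D$ is a section of $\operatorname{End}U\otimes\mathcal Hom(A,\iota^*A)\otimes\mathcal N(-\mathcal E[2])$, twisted by a line bundle of degree $0$ that moves with $h$. For generic $h$ this is a sum of nontrivial line bundles of degree $0$. Hence $D=0$.

The second equation follows from the first, written for $-h$, by conjugating with $P$ and exchanging $z$ and $w$. ∎

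## §3. Commuting elements

Fix boundary matrices $K$ for $A$ and $K'$ for $B$. Until Proposition 5 we take $h\neq0$ small and the parameters $u,v$ generic. Put
$$S(z)=\check R(z,h)/\phi(z,-h).$$
Then $S(z)S(-z)=1$, and the poles of $S$ lie in $h+\Gamma$. As $h\to0$,
$$S(z)\to-P\quad(z\notin\Gamma),\qquad S(th)\to\frac{1+tP}{1-t}. \tag{6}$$

We attach operators on $U^{\otimes m}$ to moves on sequences $\mathbf z=(z_1,\dots,z_m)$. The exchange of $z_i$ and $z_{i+1}$ acts by $S_{i,i+1}(z_i-z_{i+1})$. On the $I$-side we also allow the move $z_1\to-z_1$, acting by $K_1(z_1)$. On the $J$-side we instead allow $z_m\to-z_m$, acting by $K'_m(z_m)$. On each side the following rule holds.

$(*)$ *Two words of moves that define the same signed permutation, and change no sign twice, give the same operator whenever their factors are regular.*

Indeed, by Tits' theorem on Coxeter groups, the two words can be brought to a common reduced word by braid moves and cancellations of squares. The braid moves are the Yang–Baxter equation and Proposition 2. The square of the sign move never has to be cancelled, because the number of sign moves is already minimal.

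Put $L(\mathbf z)=L_1(z_1)\cdots L_m(z_m)$. By (3), the exchanges on the two sides are intertwined by these products.

A *string* is a sequence $(u,u-h,\dots,u-(j-1)h)$. Let $\mathrm{Alt}_j$ be the operator of a reduced word of exchanges taking the reversed string to the string, and let $\Lambda^j\subset U^{\otimes j}$ be its image. All its factors have the form $S(-mh)$ with $m>0$.

For each $i$ the word can be chosen to end with $S_{i,i+1}(-h)$. By (6), $\mathrm{Alt}_j$ therefore tends to the antisymmetrizer as $h\to0$. Moreover, $\Lambda^j$ is killed by the operators $h\check R_{i,i+1}(h)$, which tend to $1+P_{i,i+1}$. By semicontinuity $\Lambda^r$ is a line. It is spanned by $\epsilon=\mathrm{Alt}_r(\xi_1\otimes\dots\otimes\xi_r)$, where $\xi_i$ is the standard basis of $U$. Also $\Lambda^r\subset\Lambda^j\otimes\Lambda^{r-j}$.

By $(*)$, the subspace $\Lambda^j$ attached to a string is preserved when the string is moved past other entries. It is also preserved when a string $(u_1,\dots,u_j)$ at the boundary is reflected to the string $(-u_j,\dots,-u_1)$. By (3), the product of the $L$'s along a string maps the $\Lambda^j$ of the $I$-side to that of the $J$-side, with coefficients in $Q_{n,k}$.

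**Proposition 3.** *Moving an entry $z$ to the right past a string $\mathbf u=(u,\dots,u-(r-1)h)$ takes $\xi\otimes\epsilon$ to $d(z-u)\,\epsilon\otimes\xi$, where $d$ is a scalar function. This function is the same for $I$ and $J$.*

**Proof.** The result is $\epsilon\otimes d\,\xi$ for some operator $d$ on $U$. Since $S$ commutes with $I_\gamma\otimes I_\gamma$, this operator commutes with all $I_\gamma$. So it is scalar.

By (A2), $d(y+\gamma)=\mathbf e(-(r+1)\gamma_2h)\,d(y)$ on both sides. The poles of $S$ and $S^{-1}$ show that the zeros and poles of $d$ lie at the points $mh+\Gamma$, $-r\le m\le1$. By (6), $d^I(th)$ and $d^J(th)$ tend to the same nonzero rational function of $t$. By the argument principle they have the same orders at these points for small $h$.

So $d^I/d^J$ is a constant $\delta(h)$, which tends to $1$ as $h\to0$. Exchanging two strings of length $r$ twice acts trivially on $\epsilon\otimes\epsilon$. This gives $\delta^{2r}=1$, whence $\delta=1$. ∎

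Let $\mathbf u=(u_1,\dots,u_r)$ be the string starting at $u$. For $0\le j\le r$ put
$$\mathbf u'=(-u_j,\dots,-u_1,u_{j+1},\dots,u_r).$$
On the $I$-side, let $M_j$ be the operator reflecting the first $j$ entries, so that $\mathbf u$ goes to $\mathbf u'$. Put $v_j=M_j\epsilon\in\Lambda^j\otimes\Lambda^{r-j}$.

On the $J$-side, let $M'_j$ take $\mathbf u'$ back to $\mathbf u$ in three steps: move the first $j$ entries to the right end, reflect them there, and move them back. The last step involves only factors $S(-mh)$ with $m>0$. Its composition with $\mathrm{Alt}_{r-j}\otimes\mathrm{Alt}_j$ is $\mathrm{Alt}_r$. Hence there is a linear form $w_j$ on $\Lambda^j\otimes\Lambda^{r-j}$ with $M_j'x=w_j(x)\epsilon$. We define elements of degree $r$ in $Q_{n,k}(\mathcal E,\eta)$ by
$$T_j(u)=w_j\,L(\mathbf u')\,v_j.$$

**Proposition 4.** *All the elements $T_j(u)$ commute with each other, and $T_0(u)$ is central. For $2u\notin\Gamma$ they are regular at $h=0$, where*
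$$\sum_j\binom rj\lambda^jT_j(u)=\det\big(L(u)+\lambda K'(-u)L(-u)K(u)\big). \tag{7}$$

**Proof.** Take two strings $\mathbf u,\mathbf v$ of length $r$. Form $\mathbf u'$ with the index $j$ and $\mathbf v'$ with the index $l$. Let $\Pi$ denote the exchange of two blocks of length $r$, and write $d(\mathbf z,\mathbf u)=\prod_i d(z_i-u)$.

By $(*)$, $M_j\Pi M_l\Pi=\Pi M_l\Pi M_j$, where the $M$'s act on the first block and we start from $(\mathbf u,\mathbf v)$. Apply this identity to $\epsilon\otimes\epsilon$. Proposition 3 gives
$$\Pi(v_l\otimes v_j)=\varrho\;v_j\otimes v_l,\qquad \varrho=\frac{d(\mathbf u,\mathbf v)\,d(\mathbf v',\mathbf u)}{d(\mathbf u',\mathbf v)}.$$

Similarly, $M'_j\Pi M'_l\Pi=\Pi M'_l\Pi M'_j$, where the $M'$'s act on the second block and we start from $(\mathbf v',\mathbf u')$. On $\Lambda^l\otimes\Lambda^{r-l}\otimes\Lambda^j\otimes\Lambda^{r-j}$ this reads
$$d(\mathbf u',\mathbf v)\,(w_j\otimes w_l)\Pi=d(\mathbf u,\mathbf v)\,d(\mathbf v',\mathbf u)\;w_l\otimes w_j.$$
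So $(w_j\otimes w_l)\Pi=\varrho\,w_l\otimes w_j$ with the same $\varrho\ne0$. Using (3) we obtain
$$\varrho\,T_j(u)T_l(v)=(w_j\otimes w_l)L(\mathbf u',\mathbf v')\Pi(v_l\otimes v_j)=(w_j\otimes w_l)\Pi L(\mathbf v',\mathbf u')(v_l\otimes v_j)=\varrho\,T_l(v)T_j(u).$$

Next, $L(\mathbf u)\epsilon=T_0(u)\epsilon$. Moving a single entry $z$ past $\mathbf u$ and using Proposition 3 gives $L(z)T_0(u)=T_0(u)L(z)$.

Finally, let $h\to0$. By (6), $v_j$ tends to $(K(u)^{\otimes j}\otimes1)\epsilon$. On $\Lambda^j\otimes\Lambda^{r-j}$, the operator $M'_j$ tends to $K'(-u)^{\otimes j}\otimes1$ followed by the antisymmetrizer. This is (7). ∎

Let $\mathcal H(K,K')\subset S^rV^*$ be the span of the polynomials (7) for all $u$ and $\lambda$.

**Proposition 5.** *The space $\mathcal H(K,K')$ has a quantization. Members of it that are algebraically independent at $\eta=0$ remain so for all but countably many $\eta$.*

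**Proof.** Choose finitely many $T_j(u)$, with generic $u$, whose limits form a basis of $\mathcal H(K,K')$. As tensors in $(V^*)^{\otimes r}$ they are meromorphic in $\eta\in\mathbb C$.

In each degree, the ideal generated by (1) is the column space of a matrix meromorphic in $\eta$. After multiplication by $\eta$ this matrix is regular at $0$, where it gives the commutator ideal. By the theorem on the Hilbert series [6], it has the same rank at $0$ and at all $\eta$ of infinite order.

Thus commutativity at these points amounts to the vanishing of certain minors of an augmented matrix. They vanish for small $\eta$ by Proposition 4, hence identically. Likewise, linear independence of the monomials of a given degree follows from the nonvanishing of a minor that is nonzero at $\eta=0$. Each such minor has countably many zeros and poles. ∎

## §4. Completeness

Let $Z\subset V$ be the closed cone of maps $f:A\to B$ that have corank at least $2$ at some point. Put $\Delta=\det B\otimes\det A^{-1}$, a line bundle of degree $c$.

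If $\det A$ and $\det B$ are $\iota$-invariant, then $\iota$ lifts to involutions $\iota_A,\iota_B$ of $A,B$. These split $V$ into eigenspaces $V^+\oplus V^-$.

For an equivariant bundle $M$, let $t(M)\in\mathbb Z^4$ be the vector of traces of $\iota$ on the fibres over $\mathcal E[2]$. Extend $t$ additively to equivariant sheaves. The holomorphic Lefschetz formula says
$$\sum_i(-1)^i\operatorname{tr}\big(\iota,\operatorname{Ext}^i(N,M)\big)=\tfrac12\big(t(N),t(M)\big). \tag{8}$$
Since $\iota$ acts on $\operatorname{Ext}^1(A,A)=H^1(\mathcal O)$ by $-1$, we have $|t(A)|^2=4$. For odd $r$ all entries of $t(A)$ are therefore $\pm1$. For even $r$ one entry is $\pm2$ and the others vanish. The same holds for $B$.

We call the pair $A,B$ *balanced* if $t(B)\ne\pm t(A)$. Balanced pairs exist. For odd $r$, twisting $B$ by a line bundle of order $2$ changes exactly two signs, by (8). For even $r$, translating $B$ by a point of order $2$ moves the nonzero entry.

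For a balanced pair, the vectors $t(B)\pm t(A)$ have entries $0,\pm2$ and squared length at most $12$. In particular $|\operatorname{tr}(\iota,V)|\le1$, so $V^\pm\neq0$.

**Proposition 6.** *The cone $Z$ has codimension at least $2$. For a balanced pair it contains neither $V^+$ nor $V^-$.*

**Proof.** Let $Y$ be either a component of $Z$ or, in the balanced case, the space $V^+$. The case of $V^-$ follows by changing the sign of $\iota_B$. Let $f\in Y$ be generic, with kernel $N$ and cokernel $M$.

*Case 1: $N$ has rank $s>0$.* The natural map $V\to\operatorname{Hom}(N,M)$ is onto. Indeed, the obstructions lie in $\operatorname{Ext}^1(\operatorname{im}f,B)$ and $\operatorname{Ext}^1(N,\operatorname{im}f)$. These are dual to $\operatorname{Hom}(B,\operatorname{im}f)$ and $\operatorname{Hom}(\operatorname{im}f,N)$, which vanish because $A$ and $B$ are simple. Also $\operatorname{Ext}^1(N,M)^*\subset\operatorname{Hom}(B,A)=0$. So $\dim\operatorname{Hom}(N,M)=sc$ by Riemann–Roch.

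Near $f$ the kernels and cokernels form flat families over $Y$. Differentiating the identity $f|_N=0$ shows that $T_fY$ maps to zero in $\operatorname{Hom}(N,M)$. Hence $\operatorname{codim}Y\ge sc$.

Suppose $sc=1$. Stability gives $\deg N<\deg(M/\text{torsion})$, while $\deg M-\deg N=1$. So $M$ has no torsion and $f\notin Z$. Thus a component of $Z$ has $sc\ge2$.

If $Y=V^+$, then $\iota$ acts on $\operatorname{Hom}(N,M)$ by $-1$. By (8), $(t(N),t(M))=-2sc$. Therefore
$$12\ge|t(B)-t(A)|^2=|t(M)-t(N)|^2\ge8sc.$$
So $sc=1$ and $f\notin Z$.

*Case 2: $f$ is injective.* For any injective $f$, the sheaf $M$ is torsion, and the cokernel of $V\to\operatorname{Hom}(A,M)$ embeds in the line $\operatorname{Ext}^1(A,A)$. If $f(z)$ has corank $s\ge2$, then the map
$$V\to\operatorname{Hom}(\ker f(z),\operatorname{coker}f(z)) \tag{9}$$
has rank at least $s^2-1\ge3$. It kills the tangent space to the locus of corank $s$ at $z$. Letting $z$ vary, we see that the injective maps in $Z$ have codimension at least $2$.

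Now let $Y=V^+$. The map $V^+\to\operatorname{Hom}(A,M)^+$ is onto, because $\operatorname{Ext}^1(A,A)^+=0$. The same count shows that a generic $f$ has corank at most $1$ outside $\mathcal E[2]$.

For $z\in\mathcal E[2]$, the map (9) sends $V^+$ onto the invariants. It also vanishes on $V^+$, since $f(z)$ has the largest possible rank. So $\iota$ acts on $\ker f(z)$ and $\operatorname{coker}f(z)$ by opposite scalars. The corresponding entry of $t(B)-t(A)$ is then $\pm2\operatorname{corank}f(z)$, and the corank is at most $1$. ∎

We shall use the Gulliksen–Negård complex [16]. Let $f:\mathcal A\to\mathcal B$ be a map of bundles of rank $r$ with corank at most $1$ everywhere, and put $\mathcal D=\det\mathcal B\otimes\det\mathcal A^{-1}$. Then the sequence
$$0\to\mathcal D^{-1}\to\mathcal Hom(\mathcal B,\mathcal A)\to\mathcal End_0\mathcal A\oplus\mathcal End_0\mathcal B\to\mathcal Hom(\mathcal A,\mathcal B)\to\mathcal D\to0 \tag{10}$$
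is exact. Its maps are the adjugate of $f$, then $\chi\mapsto((\chi f)_0,(f\chi)_0)$, then $(\alpha,\beta)\mapsto\beta f-f\alpha$, and finally the differential of $\det$ at $f$. Exactness is checked on fibres, for $f=1$ and $f=\operatorname{diag}(1,\dots,1,0)$.

**Proposition 7.** *The bracket $q_{n,k}$ has rank $n-c$ outside $Z$. The coordinates $C_1,\dots,C_c$ of $\det:V\to H^0(\Delta)$ have independent differentials there, and they form a basis of the Casimirs of degree $r$.*

**Proof.** The $C_i$ are Casimirs by Proposition 4. Their differentials are independent outside $Z$ by (10), because $\mathcal End_0A$ and $\mathcal End_0B$ have no cohomology.

At the point $x_i=\delta_{i0}$, the relations (1) show that $\{x_i,x_j\}\ne0$ exactly when $i+j=0$ and $(k+1)j\ne0$. So the generic rank is $n-c$.

Contract the $\frac{n-c}2$-th power of the Poisson bivector with a volume form. The result is $dC_1\wedge\dots\wedge dC_c$ times a nonzero function of degree $0$ that is regular outside $Z$. By Proposition 6 this function is constant, which gives the rank outside $Z$. For the same reason, a Casimir $C$ of degree $r$ satisfies $dC=\sum a_i\,dC_i$ with constant $a_i$. ∎

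**Theorem 1.** *For all $n,k,\mathcal E$, the bracket $q_{n,k}(\mathcal E)$ belongs to a pencil of quadratic Poisson brackets whose Lenard space has a basis of $(n+c)/2$ algebraically independent polynomials. This space has a quantization. For all but countably many $\eta$, its elements generate a polynomial subalgebra of $Q_{n,k}(\mathcal E,\eta)$ in $(n+c)/2$ variables of degree $n/c$.*

**Proof.** Take a balanced pair $A,B$.

*The pencil.* By (A4), the involution $\iota$ of $V$ carries the relations (3) for $h$ to those for $-h$. So it changes the sign of the bracket. Hence $q_{n,k}=\{\,,\}'+\{\,,\}''$, where the first summand raises the degree in the odd variables by $1$ and the second lowers it by $1$. Rescaling the odd variables transforms $q_{n,k}$ into $\mu\{\,,\}'+\mu^{-1}\{\,,\}''$. So the two summands are compatible Poisson brackets.

By Proposition 7, the Lenard space $\mathcal H$ of this pencil is spanned by the coordinates of the map
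$$f=f^++f^-\ \longmapsto\ \det(\mu_0f^++\mu_1f^-)\in H^0(\Delta)\otimes\mathbb C[\mu_0,\mu_1]_r. \tag{11}$$

*Completeness.* The image of (11) is fixed by the involution that acts by $\iota$ on $H^0(\Delta)$ and changes the sign of $\mu_1$. This involution has trace zero. For odd $r$ its trace on the second factor is zero. For even $r$, the vector $t(\Delta)$ has two entries of each sign, so its trace on the first factor is zero by (8). The fixed space therefore has dimension $c(r+1)/2=(n+c)/2$.

By Proposition 6, for generic $f$ the plane spanned by $f^+$ and $f^-$ meets $Z$ only at $0$. So (10) applies on $\mathcal E\times\mathbb P^1$ to
$$\mu_0f^++\mu_1f^-:A\boxtimes\mathcal O(-1)\to B\boxtimes\mathcal O.$$
The second and third terms of (10) have no cohomology, and $H^3(\mathcal D^{-1})=0$. Hence the differential of $(f_0,f_1)\mapsto\det(\mu_0f_0+\mu_1f_1)$ is onto at $(f^+,f^-)$. It is equivariant for $(f_0,f_1)\mapsto(\iota f_0,-\iota f_1)$, so it is onto on the fixed spaces. Thus (11) is a dominant map to a space of dimension $(n+c)/2$.

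*Quantization.* Multiply $\iota_A$ and $\iota_B$ by the canonical section of $\mathcal O(\mathcal E[2])$. This gives boundary matrices $K,K'$ that vanish on $\mathcal E[2]$. For them, (7) becomes $\det(f+\lambda\,\iota f)(u)$ after rescaling $\lambda$. So $\mathcal H=\mathcal H(K,K')$, and Proposition 5 applies. ∎

**Example.** For generic $\eta$, each of $Q_{5,1}$ and $Q_{5,2}$ contains three independent commuting quintics. The algebra $Q_{2m+1}$ contains $m+1$ independent commuting elements of degree $2m+1$.

## §5. Pencils of the brackets $q_n$

Now let $k=1$, so that $c=1$ for odd $n$ and $c=2$ for even $n$. Put $g=(n-c)/2$ and $\rho=2/c$.

A line bundle $\mathcal L$ of degree $n$ embeds $\mathcal E$ in $\mathbb P^{n-1}$, and the embedded curve determines the bracket $q_n(\mathcal E)$ on $S^*H^0(\mathcal L)$ up to a factor. Let $\mathrm{Sec}^m\mathcal E$ be the closure of the union of the spans of $m$ points of $\mathcal E$. We use two known facts ([3, §3], [9, §2.2.4], [17]):

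- the Casimirs of degree $r$ generate the ideal of $\mathrm{Sec}^g\mathcal E$;
- the singular locus of $\mathrm{Sec}^m\mathcal E$ is $\mathrm{Sec}^{m-1}\mathcal E$ for $2\le m\le g$.

Let $p:\mathcal E\to\mathbb P^1$ be a double cover, with involution $\sigma$ and ramification divisor $\Omega$. Put $W=p_*\mathcal L$. Then $\mathcal E$ is an anticanonical curve on the ruled surface $p:\Sigma=\mathbb P(W)\to\mathbb P^1$, and $\mathcal L$ extends to the tautological bundle of $\Sigma$.

For every smooth anticanonical curve $C$ we have $p_*(\mathcal L|_C)=W$, so $C$ lies in the same $\mathbb P^{n-1}$. Suitably normalized, $q_n(C)$ depends linearly on the equation of $C$. These are the nine compatible brackets of [4,7]. The three brackets of [3] come from the curves $y^2=4x^3-g_2x-g_3$, with $p=x$ and $\mathcal L=\mathcal O(n\cdot0)$.

**Theorem 2.** *Let $n\ge3$, and let $C_t$ be any pencil of anticanonical curves on $\Sigma$ with $C_0=\mathcal E$. The Lenard space of the brackets $q_n(C_t)$ has the form $\mathcal H(K,K')$. Consequently it has a quantization in $Q_n(\mathcal E,\eta)$.*

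**Proof.** *Step 1: the $L$-operator.* For a stable bundle $G$ of rank $\rho$ and degree $r$, put $G^\circ=G^*\otimes\mathcal L$. The multiplication map
$$m_G:H^0(G^\circ)\otimes H^0(G)\to H^0(\mathcal L)$$
is an $r\times r$ matrix of linear forms.

Let $G_z$, $z\in\mathcal E$, be a universal family of such bundles. The functor $M\mapsto R\operatorname{Hom}(G_z,M)$ is an equivalence of derived categories [18]. It takes $\mathcal L$ and $\mathcal O[1]$ to stable bundles $A$ and $B$ of rank $r$, with fibres
$$A_z=H^0(G_z^\circ),\qquad B_z=H^0(G_z)^*.$$
We have $V=\operatorname{Ext}^1(\mathcal L,\mathcal O)=H^0(\mathcal L)^*$ and $L(z)=m_{G_z}$. The rank and degree of $[\mathcal L]-[\mathcal O]$ are divisible by $n$, so (2) holds with $k=1$.

On $\mathrm{Sec}^g\mathcal E$ the matrix $m_G$ has rank at most $\rho g=r-1$. By Proposition 7, the polynomials $\det m_G$ therefore span the equations of degree $r$ of this variety. The variety determines the curve, so the bracket given by Proposition 1 is the bracket of our embedded curve. The same description of the Casimirs applies to every smooth $C_t$.

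*Step 2: the boundary matrices.* The base divisor $D=C_t\cap\mathcal E$ has degree $8$. Since $\deg W=n-2$, we have
$$\mathcal O(D)=\mathcal L^2\otimes p^*\mathcal O(4-n)=\mathcal L\otimes\sigma^*\mathcal L^{-1}(2\Omega).$$
Write $D=D_-+D_+$ with $D_\pm$ effective of degree $4$. Multiple and common points are allowed.

The map $G\mapsto\sigma^*G(D_--\Omega)$ is a reflection of the moduli curve. Put the origin of that curve at one of its fixed points. The formula for $\mathcal O(D)$ then gives
$$G_{-z}\cong\sigma^*G_z(D_--\Omega),\qquad G^\circ_{-z}\cong\sigma^*G^\circ_z(D_+-\Omega).$$

There is an exact sequence
$$0\to\sigma^*G_z(-\Omega)\to p^*p_*G_z\to G_z\to0.$$
For $2z\ne0$ we have $\operatorname{Ext}^*(G_z,G_{-z})=0$. So the inclusion $\sigma^*G_z(-\Omega)\subset G_{-z}$ extends uniquely to $p^*p_*G_z$. By adjunction it gives a map $\kappa_z:p_*G_z\to p_*G_{-z}$.

As $z$ varies, this inclusion takes values in a line bundle on the moduli curve. That line bundle has degree $0$, because the degree of the universal bundle on $\{x\}\times\mathcal E$ does not depend on $x$.

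The obstruction to extending the inclusion lies in the relative $\operatorname{Ext}^1(G_z,G_{-z})$. This sheaf is $\mathcal O_{\mathcal E[2]}$, since the relative $\operatorname{Ext}^1(G_z,G_w)$ is a line bundle on the diagonal $z=w$. So $\kappa_z$ becomes regular after multiplication by the equation of $\mathcal E[2]$. At a point of $\mathcal E[2]$ the resulting map kills $\sigma^*G_z(-\Omega)$. It then comes from an endomorphism of $G_z$ and is scalar.

Thus $K'(-z)=H^0(\kappa_z)^t$, so normalized, is a boundary matrix for $B$. The same construction for $G_z^\circ$ and $D_+$ gives maps $\kappa_z^\circ$ and a boundary matrix $K(z)=H^0(\kappa_z^\circ)$ for $A$. The matrix in (7) is now the pairing
$$m_{G_z}(\cdot,\cdot)+\lambda\,m_{G_{-z}}(\kappa_z^\circ\,\cdot,\kappa_z\,\cdot). \tag{12}$$

*Step 3: comparison with the curves $C_t$.* Fix $z_0$ with $2z_0\ne0$. Let $G$ be a stable bundle on $C=C_t$, with $(t,G)$ close to $(0,G_{z_0})$. Put $F=p_*G$ and $F^\circ=p_*G^\circ$. The multiplication $F^\circ\otimes F\to W$ defines a pairing on $\Sigma$,
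$$\mu:p^*F^\circ\otimes p^*F\to\mathcal L,$$
which induces $m_G$ on global sections. Since $H^0(\Sigma,\mathcal L)=H^0(\mathcal E,\mathcal L)$, we may compute $m_G$ after restricting to $\mathcal E$.

The subschemes $D_\pm$ lie on both $C$ and $\mathcal E$. Define bundles on $\mathcal E$ by
$$M=\ker\big(p^*F|_{\mathcal E}\to G|_{D_-}\big)(D_-),\qquad M^\circ=\ker\big(p^*F^\circ|_{\mathcal E}\to G^\circ|_{D_+}\big)(D_+).$$
Then $M\supset p^*F|_{\mathcal E}$ with quotient $\mathcal O_{D_-}^{\oplus\rho}$, and similarly for $M^\circ$.

Along $C$ the pairing $\mu$ factors through $G^\circ\otimes G$. In local frames adapted to these quotients, three of its four blocks are divisible by the equation of $C$. On $\mathcal E$ these blocks vanish along $D_-+D_+$. Hence $\mu$ extends to a regular pairing $M^\circ\otimes M\to\mathcal L$, holomorphic in $(t,G)$.

At $(0,G_{z_0})$ we have $M=G_{z_0}\oplus G_{-z_0}$ and $M^\circ=G^\circ_{z_0}\oplus G^\circ_{-z_0}$. There $\mu$ is the natural pairing of the first summands. Since there are no Ext groups between the summands, for nearby $(t,G)$ we have
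$$M=G_z\oplus G_{z'},\qquad M^\circ=G^\circ_w\oplus G^\circ_{w'},$$
with $z,w$ near $z_0$ and $z',w'$ near $-z_0$. The pairing of the first summands is nonzero, which forces $w=z$. The cross pairings vanish.

The inclusion $p^*F|_{\mathcal E}\subset M$ gives maps $\alpha:F\to p_*G_z$ and $\alpha':F\to p_*G_{z'}$. The map $\alpha$ is an isomorphism, since it is the identity at $t=0$. The map $\alpha'\alpha^{-1}$ corresponds to a homomorphism $\beta:\sigma^*G_z(-\Omega)\to G_{z'}$. This $\beta$ is the restriction of $p^*F|_{\mathcal E}\subset M$ to the kernels of the two projections onto $G_z$.

So $\beta$ is injective with cokernel $\mathcal O_{D_-}^{\oplus\rho}$, and its image is $G_{z'}(-D_-)$. It follows that $z'=-z$ and that $\alpha'\alpha^{-1}$ is a multiple of $\kappa_z$. The same argument applies to $M^\circ$. Thus, in suitable bases, $m_G$ is a nonzero multiple of (12) for some $(z,\lambda)$ depending holomorphically on $(t,G)$.

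For $t=0$ this correspondence is $G_z\mapsto(z,0)$. For $t\neq0$ we have $\lambda\ne0$. Indeed, on a ruling meeting $C$ in distinct points $y_1,y_2$, the form $\mu$ is the direct sum of the natural pairings at $y_1$ and $y_2$, with coefficients that are nonzero off $C$. So $\mu$ is nondegenerate at the generic point of $\mathcal E$.

Hence the pairs $(z,\lambda)$ that occur contain an open set. By analytic continuation, the polynomials $\det m_G$ and the determinants of (12) span the same space. ∎

It remains to see that the systems of [3] are complete. We use the generators $e_0,e_2,\dots,e_n$ and the brackets $\{\,,\}_1,\{\,,\}_2,\{\,,\}_3$ given by formulas (1) of [3].

**Proposition 8.** *Every pencil in the span of these three brackets that contains neither $\{\,,\}_2$ nor $\{\,,\}_3$ has a complete Lenard space.*

**Proof.** Write $[m]$ for the point where $e_m=1$ and the other coordinates vanish. The formulas of [3] give the following values.

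- For $\{\,,\}_1$ at $[m]$ with $m=\lfloor n/2\rfloor+2$, the nonzero entries $\{e_\alpha,e_\beta\}_1$ are those with $\alpha+\beta=2m-1$. They equal $\pm n/2$ or $\pm(m-1-n/2)$.
- If $4\nmid n$, take $\{\,,\}_3$ at $[2m]$, where $2m+1$ is $\lfloor n/2\rfloor$ or $\lfloor n/2\rfloor-1$. The nonzero entries are $\{e_{2\alpha},e_{2\beta+3}\}_3$ with $\alpha+\beta=2m+1$. They equal $\pm n/8$ or $(4m+4-n)/8$.
- If $4\mid n$, take $\{\,,\}_2$ at $[n/2]$. The nonzero entries are $\{e_{2\alpha},e_{2\beta+3}\}_2$ with $\alpha+\beta=n/2$. They equal $\pm n/8$ or $1/4$.

In each case the rank is $n-c$.

The scaling $e_\alpha\mapsto s^\alpha e_\alpha$ acts on the three brackets with weights $1,-3,-5$. So, up to a factor, every member of our pencil degenerates either to $\{\,,\}_1$ or to each of $\{\,,\}_2$ and $\{\,,\}_3$. Hence every member has generic rank $n-c$.

All but finitely many members come from smooth curves. For these the rank drops only in codimension at least $2$, by Propositions 6 and 7. So at a generic point all members of the pencil have rank $n-c$. By Bolsinov's criterion [2], the kernels of the generic members then span a space of dimension $(n+c)/2$. These kernels are spanned by the differentials of the Casimirs. ∎

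## Appendix. The Belavin $R$-matrix

We write $\mathbf e(z)=e^{2\pi iz}$, and $\gamma=\gamma_1+\gamma_2\tau$ for $\gamma\in\Gamma$. The theta functions in (1) satisfy
$$\theta_\alpha(z+\tfrac1n)=\mathbf e(\tfrac\alpha n)\theta_\alpha(z),\qquad\theta_\alpha(z+\tfrac\tau n)=\mathrm{const}\cdot\mathbf e(-z)\theta_{\alpha+1}(z),$$
with a constant independent of $\alpha$. The zeros of $\theta_\alpha$ are simple and form the set $-\frac{\alpha\tau}n+\frac1n\mathbb Z+\mathbb Z\tau$.

Let $\vartheta$ be the odd Jacobi theta function, and put
$$\phi(z,x)=\frac{\vartheta'(0)\vartheta(z+x)}{\vartheta(z)\vartheta(x)}.$$
Then $\phi(z+\gamma,x)=\mathbf e(-\gamma_2x)\phi(z,x)$ and $\phi(z,x)\phi(-z,x)=\wp(x)-\wp(z)$.

Let $\gcd(a,r)=1$. A *Heisenberg pair* consists of invertible $r\times r$ matrices with $I_\tau I_1=\mathbf e(a/r)I_1I_\tau$. For given $a$ it is unique up to conjugation and scalar factors. Put $I_\gamma=I_1^{\gamma_1}I_\tau^{\gamma_2}$. Every stable bundle $A$ of rank $r$ and degree $a$ is given by multipliers $I_1$ and $\mathbf e(-az/r)I_\tau$.

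The matrices $I_\alpha$, $\alpha\in\Gamma/r\Gamma$, split $\mathcal End\,A$ into the $r^2$ line bundles of order dividing $r$. In particular, the traceless part $\mathcal End_0A$ has no cohomology.

Choose a matrix $\iota_0$ that conjugates each $I_\gamma$ to a multiple of $I_\gamma^{-1}$. The matrices $\iota_0I_\alpha$ split $\mathcal Hom(A,\iota^*A)$ into pairwise nonisomorphic line bundles of degree $0$. So an isomorphism $A\to\iota^*A$ is a scalar function times one of them.

Let $P$ be the flip of the tensor factors. For $h\notin\Gamma$ there is a unique meromorphic function $R(z,h)$ with simple poles on $\Gamma$, residue $P$ at $z=0$, and
$$R(z+\gamma,h)=\mathbf e(-\gamma_2h/r)(I_\gamma\otimes1)R(z,h)(I_\gamma^{-1}\otimes1). \tag{A1}$$
This is Belavin's $R$-matrix [19]:
$$R(z,h)=\frac1r\sum_{\alpha\in\Gamma/r\Gamma}\mathbf e\left(-\frac{a\alpha_2z}{r}\right)\phi\left(z,\frac{h-a\alpha}r\right)I_\alpha\otimes I_\alpha^{-1}.$$
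It commutes with $I_\gamma\otimes I_\gamma$. Its poles in $h$ are simple and lie on $\Gamma$, and $R-1/h-P/z$ is regular at $z=h=0$.

The matrix $\check R=PR$ satisfies the Yang–Baxter equation
$$\check R_{12}(u)\check R_{23}(u+v)\check R_{12}(v)=\check R_{23}(v)\check R_{12}(u+v)\check R_{23}(u)$$
(see [6] for arbitrary $a$). It also satisfies
$$\check R(z-\gamma)=\mathbf e(\tfrac{\gamma_2h}r)(1\otimes I_\gamma^{-1})\check R(z)(I_\gamma\otimes1)=\mathbf e(\tfrac{\gamma_2h}r)(I_\gamma\otimes1)\check R(z)(1\otimes I_\gamma^{-1}), \tag{A2}$$
$$\check R(z)\check R(-z)=\wp(h)-\wp(z), \tag{A3}$$
$$PR(z,h)P=(\iota_0\otimes\iota_0)R(z,h)(\iota_0\otimes\iota_0)^{-1}=-R(-z,-h). \tag{A4}$$
Formula (A2) restates (A1), and (A4) follows from uniqueness. The product in (A3) is scalar by the Yang–Baxter equation. Its value is found by taking the trace and using $\sum_\alpha\wp(x+\alpha/r)=r^2\wp(rx)$.
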